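\documentclass[aps,amsmath,amssymb,tightenlines,notitlepage]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Rigorous Bounds on the Flavor Dependence of the Confinement Transition\\
in Lattice Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light quarks move the confinement transition toward stronger coupling. Liao and
Shuryak modeled this as a dilution of the condensing monopoles, and found a
critical $\beta=2N_c/g^2$ that falls exponentially with the flavor number $N_f$,
along one curve for all quark representations. We derive bounds on the shift from
the lattice path integral itself, allowing for massless staggered quarks. In every
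gauge field the quark determinant is shown to be bounded by an explicit Wilson
weight times the one-loop weight of the Polyakov loops. As a result the critical
bare coupling lies below a falling straight line and reaches zero at finite $N_f$.
This holds for monopole condensation in compact QED, and for the Roberge-Weiss
deconfinement transition of $SU(N_c)$ with fundamental quarks. With adjoint quarks
the critical coupling stays above a positive constant for all $N_f$.
\end{abstract}

\maketitle

1. The response of the confinement transition to the quark content is one of the
few available probes of its mechanism. Simulations with up to twelve light flavors
find a steady drift toward stronger coupling \cite{MLP}. Liao and Shuryak \cite{LS}
explained the drift by viewing confinement as Bose condensation of monopoles
\cite{DDS,CDP}. They assumed that the $N_M$ zero modes per flavor on a monopole are
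filled with a fixed fugacity $f$, that only empty monopoles condense, and that the
monopole mass and density are powers of the coupling. The outcome was
\begin{equation}\label{LS}
\beta_c(N_f)=\beta_0\,(1+f)^{-8N_fN_M/15},
\end{equation}
with $f$ fitted to the data. This expression is positive for every $N_f$, tends to
zero in every representation, and depends on the quarks only through $N_fN_M$.

Later simulations found chiral symmetry restored even at $\beta=0$ beyond
$N_f\approx52$ \cite{FKU}, and a resummed hopping expansion supports such a
transition \cite{Tomb}. Recently the Roberge-Weiss transition \cite{RW}, which is
sharp at any quark mass, has been adopted as the marker of deconfinement at large
$N_f$ \cite{DNZ}. Expansions about heavy quarks or weak fields show that quarks
induce a plaquette coupling and a Polyakov-loop potential \cite{HD,GPY}. On the
rigorous side, deconfinement at weak coupling was proved for pure gauge theory
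\cite{BS,TY}. Fermion determinants are known to be largest in a trivial field
\cite{BFS,Lieb}. Goller and Porta \cite{GP} bounded the cost of departing from that
field for static $Z_2$ fluxes in two dimensions, and Fabbri and Goller \cite{FG}
proved long-range order in Gross-Neveu models with many flavors. We know of no
proved bound on the flavor dependence of $\beta_c$ for light quarks in four
dimensions. Our aim is to supply one, with no assumption about the monopoles and no
fitted parameter.

We use a periodic $N_\tau\times L^3$ lattice of volume $V$, with $N_\tau\ge4$ even
and $L\to\infty$ through powers of two. The group is $SU(N_c)$, or $U(1)$ with
$N_c=1$. There is an integer number $n=N_f/4\ge1$ of staggered fields, of mass
$m\ge0$, in a representation $R$ of dimension $d$. They are antiperiodic in all
directions and have chemical potential $i\theta T$. The Dirac operator is
\[
(D\chi)_x=\tfrac12\sum_\nu\eta_\nu(x)\big[W_\nu(x)\chi_{x+\nu}
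-W^\dagger_\nu(x-\nu)\chi_{x-\nu}\big],
\]
where $W=R(U)$, multiplied by $e^{i\theta/N_\tau}$ on temporal links. It is
anti-Hermitian with a symmetric spectrum, so $\det(m+D)\ge0$. For $\beta\ge0$,
\[
Z=\int dU\,e^{-\beta S}\Delta^n,\qquad
\Delta=\frac{\det(m+D[U])}{\det(m+D[1])},\qquad
S=\sum_ps_p,\qquad s_p=1-\frac{\Real\tr U_p}{N_c}.
\]
The Polyakov loop matrix at the spatial site $\bx$ is $P_\bx$. A subscript $0$ on
$Z$, $\Prob$ or $\langle\cdot\rangle$ refers to the pure gauge theory. Three
theories will be treated.

{\em Compact QED} has unit charges and $\theta=0$. Let $\rho_k$ be the probability
that a given dual site belongs to a cluster of monopole current \cite{DT}
containing a trajectory that winds $k$ times around the time direction. Following
Feynman's criterion \cite{Feyn,DDS}, we call the theory deconfined if $\rho_k$
decays exponentially in $k$, uniformly in $L$.

The {\em fundamental theory} is $SU(N_c)$ at the Roberge-Weiss point
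$\theta=\pi/N_c$. It has an exact symmetry: conjugate all links, then multiply the
temporal links of one time slice by $e^{-2\pi i/N_c}$. The order parameter
$\Phi_\bx=\operatorname{Im}\tr(e^{i\theta}P_\bx)/N_c$ is odd under it. The
{\em adjoint theory} has $\theta=0$, exact center symmetry, and
$\Phi_\bx=\tr P_\bx/N_c$. These two theories are called deconfined if
$\Real\langle\Phi_\bx\bar\Phi_\by\rangle$ has a positive lower bound independent
of $\bx$, $\by$ and large $L$.

In each case $\beta_c$ is the least $\beta'\ge0$ such that the theory is deconfined
for all $\beta>\beta'$. For compact QED and for the fundamental theory we will prove
\begin{equation}\label{main}
\beta_c(N_f)\le\max\Big\{0,\;b_*-\tfrac14N_c\,\kappa\,N_f\Big\},\qquad
\kappa=\frac1{80\,(6+m^2)^2}.
\end{equation}
In QED we take $m\le1$ and $N_\tau$ divisible by four, and then $b_*=10^3$ at every
temperature. In the fundamental theory $m$ is arbitrary, and $b_*$ is a finite
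constant that depends on $N_c$, $N_\tau$ and $m$ but not on $N_f$. For the adjoint
theory we will prove instead that, for all $N_f$ and $m$,
\begin{equation}\label{adj}
\tfrac12\ln\tfrac54\le\beta_c(N_f)<\infty .
\end{equation}

2. What do light quarks do to a rough gauge field? Put
$\sinh\mathcal E_k=(m^2+\sum_{i=1}^3\sin^2k_i)^{1/2}$ and
\[
\phi(P)=\int\frac{d^3k}{(2\pi)^3}\,\ln\det\big[2\cosh(N_\tau\mathcal E_k)
+e^{i\theta}R(P)+e^{-i\theta}R(P)^\dagger\big].
\]
Up to a constant, $-\phi$ is the lattice form of the one-loop quark potential
\cite{GPY}. We claim that in {\em every} gauge field
\begin{equation}\label{det}
\ln\det2(m+D)\le\sum_\bx\phi(P_\bx)-\kappa S_R+\frac{5dV}{L},\qquad
S_R=\sum_p\Real\tr\big[1-R(U_p)\big].
\end{equation}

The proof removes the spatial directions one at a time, by means of an inequality
for a chain. Let $A_1,\dots,A_L$ be Hermitian $\cN\times\cN$ matrices of norm at
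most $\Lambda$, let $w_x$ be unitary, and let $\mu\ge0$. Consider the cyclic block
matrix with
\[
M_{xx}=z_x=2[\mu+i(-1)^xA_x],\qquad M_{x,x+1}=w_x,\qquad M_{x+1,x}=-w_x^\dagger .
\]
Define $\sinh E_x=(\mu^2+A_x^2)^{1/2}$ and $\sinh E_*=\mu$. With $\|\cdot\|_2$ the
Hilbert-Schmidt norm, the inequality is
\begin{equation}\label{chain}
\ln|\det M|\le\sum_x\tr E_x-\frac{\tanh2E_*}{16(1+\mu^2+\Lambda^2)^2}
\sum_x\|A_x-w_xA_{x+1}w_x^\dagger\|_2^2+\cN\ln4 .
\end{equation}

To prove it, gauge all $w_x$ except the last to $1$. The transfer-matrix formula
for block tridiagonal determinants \cite{Mol} gives
\[
|\det M|=|\det(1-w\,t_L\cdots t_1)|,\qquad
t_x=\begin{pmatrix}z_x&1\\1&0\end{pmatrix},
\]
with $w$ unitary. For a $2\cN\times2\cN$ matrix $Y$, let $F(Y)$ be the sum of the
logarithms of those singular values that exceed $1$. On the exterior algebra, whose
dimension is $4^\cN$, the operator induced by $Y$ has norm $e^{F(Y)}$ and trace
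$\det(1+Y)$. Hence $F$ is subadditive under products, and
\begin{equation}\label{pairs}
\ln|\det M|\le\cN\ln4+\sum_{x\ {\rm odd}}F(t_{x+1}t_x).
\end{equation}
Moving the exceptional link by one step gives the same bound with $x$ even.

On an eigenvector of $A_x$, write $z=2e^{i\psi}\sinh E$ and $\xi=e^{-E+i\psi}$.
From $z+\xi=e^{E+i\psi}$ one checks that $t$ has singular values $e^{\pm E}$. The
larger one has right singular vector $(1,\xi)$ and left singular vector
$(1,\bar\xi)$. Let $\Pi$ project on these $\cN$ left vectors of $t_x$, and $\Pi'$
on these $\cN$ right vectors of $t_{x+1}$. Set $Q=e^{E_*(2\Pi-1)}$ and
$Q'=e^{E_*(2\Pi'-1)}$. Then $t_x=Q\tilde t_x$ and $t_{x+1}=\tilde t_{x+1}Q'$, where
the $\tilde t$ have singular values $e^{\pm(E-E_*)}$. Since $E\ge E_*$,
\[
F(t_{x+1}t_x)\le\tr E_x+\tr E_{x+1}-2\cN E_*+F(Q'Q).
\]
The pair $\Pi,\Pi'$ splits into $2\times2$ blocks, labeled by the principal angles
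$\omega_j\in[0,\pi/2]$ \cite{Hal}. In one block $Q'Q$ has singular values
$e^{\pm\zeta}$, and evaluating $\tr Q'^2Q^2$ gives
$\sinh\zeta=\sinh2E_*\cos\omega$. Concavity of $\operatorname{arcsinh}$ yields
$\zeta\le2E_*-(1-\cos\omega)\tanh2E_*$. As $1-\cos\omega\ge\frac12\sin^2\omega$,
\begin{equation}\label{angles}
F(t_{x+1}t_x)\le\tr E_x+\tr E_{x+1}-\tfrac12\tanh2E_*\sum_j\sin^2\omega_j .
\end{equation}

It remains to bound $\sum_j\sin^2\omega_j=\cN-\tr\Pi\Pi'$. Let $|a\rangle$ and
$|a'\rangle$ be eigenbases of $A_x$ and $A_{x+1}$. The alternating sign in $z_x$
compensates the conjugation in the left vectors. The ranges of $\Pi$ and $\Pi'$ are
therefore spanned by $(1,\xi)\otimes|a\rangle$ and $(1,\xi')\otimes|a'\rangle$,
where $\xi,\xi'$ are now computed from $z=2(\mu\pm ia)$ and $z'=2(\mu\pm ia')$ with
the same sign. This gives
\[
\sum_j\sin^2\omega_j
=\sum_{a,a'}|\langle a|a'\rangle|^2\frac{|\xi-\xi'|^2}{(1+|\xi|^2)(1+|\xi'|^2)}
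=\sum_{a,a'}|\langle a|a'\rangle|^2\,
\frac{\cosh(E-E')-\cos(\psi-\psi')}{2\cosh E\cosh E'} .
\]
On the other hand, using $\cosh^2\frac{E+E'}2\le\cosh E\cosh E'$,
\begin{align*}
(a-a')^2&=(\sinh E-\sinh E')^2+2\sinh E\sinh E'\,[1-\cos(\psi-\psi')]\\
&\le2\cosh E\cosh E'\,[\cosh(E-E')-\cos(\psi-\psi')].
\end{align*}
Both $\cosh^2E$ and $\cosh^2E'$ are at most $1+\mu^2+\Lambda^2$, so
\[
\sum_j\sin^2\omega_j\ge\frac{\|A_x-A_{x+1}\|_2^2}{4(1+\mu^2+\Lambda^2)^2}.
\]
Inserting this into (\ref{angles}) and averaging the two versions of (\ref{pairs})
proves (\ref{chain}).

Now apply (\ref{chain}) to $2(m+D)$. Up to a gauge transformation, any direction
may be placed first in the staggered phases. Then $iA_x$ is the staggered operator
of the hyperplane $x$, the $w_x$ are the links leaving it, and $\Lambda$ may be
taken equal to its dimension. The quantity $\|A_x-w_xA_{x+1}w_x^\dagger\|_2^2$ is
exactly the part of $S_R$ lying between the two hyperplanes. Furthermore
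\[
\tr E_x=\int\frac{dk}{2\pi}\,
\ln\Big|\det2\Big(\sqrt{\mu^2+\sin^2k}+iA_x\Big)\Big|,
\]
so the first term in (\ref{chain}) is again a staggered determinant, in one
dimension less and with a larger mass.

Remove direction 3 and discard the negative term. Then remove direction 1, with
$\Lambda=2$, and direction 2, with $\Lambda=1$. In these last two steps
$1+\mu^2+\Lambda^2\le6+m^2$ and $\mu\ge|\sin k_3|$, even for massless quarks. The
function $\tanh(2\operatorname{arcsinh}\mu)$ is increasing and concave, so
$\tanh2E_*\ge\frac{2\sqrt2}3|\sin k_3|$. The average of this over $k_3$ is
$4\sqrt2/3\pi>3/5$. The plaquettes of orientations 01, 12 and 02 thus acquire a
coefficient of at least $3\kappa$. What remains are temporal chains, whose
determinants give $\phi(P_\bx)$. Each of the three steps costs $(dV/L)\ln4$.
Averaging over cyclic permutations of the spatial axes proves (\ref{det}).

A constant holonomy saturates (\ref{det}) up to $o(V)$, so $\phi$ is optimal. The
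$m^{-4}$ decay of $\kappa$ is also optimal, since the exact coefficient for heavy
quarks is $1/8m^4$ \cite{HD}. Subtracting the value at $U=1$, we obtain
\begin{equation}\label{weight}
e^{-\beta S}\Delta^n\le\exp\Big[-bS-n\sum_\bx u(P_\bx)+o(V)\Big],\qquad
u(P)=\phi(1)-\phi(P),
\end{equation}
uniformly in $U$. Here $b=\beta+N_c\kappa n$ for QED and the fundamental theory. In
the adjoint theory we drop $S_R\ge0$ and put $b=\beta$.

3. Two more tools turn (\ref{weight}) into a criterion for deconfinement. The first
is reflection positivity \cite{OS}, which we check because $\theta$ may be nonzero.
Cut the lattice by two opposite planes that bisect spatial links, or temporal links
if $\theta=0$. Call the reflection $r$ and gauge the cut links to $1$. Choose the
signs in $D$ to be $+1$ on the cut links, oriented from the first half to the
second, and opposite on mirror links. Their product is $-1$ around each plaquette
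and each straight cycle, so this is a gauge copy of the antiperiodic staggered
signs. If $M(U)$ is the restriction of $2(m+D)$ to the first half, its restriction
to the second half is $M(rU)^\dagger$. For $m>0$, the Schur complement and
Cauchy-Binet formulas give
\[
\det2(m+D)=\sum_{I,J}G_{IJ}(U)\,\overline{G_{IJ}(rU)},\qquad
G_{IJ}=\det M\,\det(M^{-1})_{IJ},
\]
where $I,J$ are sets of boundary indices of equal size. The determinant is thus a
positive kernel between the two halves. So are its integer powers, its limit at
$m=0$, and the Wilson factors of the cut plaquettes.

Reflection positivity implies the chessboard estimate \cite{FILS}. Tile the lattice
by $J$ congruent blocks, with an even number along each reflected direction.
Consider a gauge-invariant event in a block, symmetric under reflections of the
block. Then
\begin{equation}\label{chess}
\Prob(\text{event in $j$ given blocks})\le\Prob(\text{event in all blocks})^{j/J}.
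\end{equation}
For the pure gauge theory, (\ref{chess}) also holds with reflections in planes of
sites, where neighboring blocks share their faces.

The second tool is a lower bound on $Z$ that is insensitive to small Dirac
eigenvalues. It rests on an inequality of Nikol'skii type \cite{Nik}. Polynomials
on the group of degree at most $K$ in $U$ and in $\bar U$ form a
translation-invariant space. Its dimension is $\cD\le(K+1)^{2N_c^2}$, and
$\cD=2K+1$ for $U(1)$. By invariance, an orthonormal basis obeys
$\sum_i|e_i(U)|^2=\cD$, so the reproducing kernel is bounded by $\cD$. Every
nonnegative $g$ in this space therefore satisfies $g(1)\le\cD\int g\,dU$.

With $j=\lceil2\beta\rceil$, the integrand of $Z$ is at least
$\Delta^n\prod_p(1-s_p/2)^j$. This is a nonnegative polynomial that equals $1$ at
$U=1$ and has degree at most $K=2nd+6j$ in each link. Applying the inequality to
the $4V$ links in turn gives
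\begin{equation}\label{low}
Z\ge\cD^{-4V},\qquad \ln\cD=O\big(\ln(2+\beta+n)\big).
\end{equation}
This also holds for $n=0$.

4. We can now bound the monopole cycles of compact QED. Let
$\bar\theta_p\in(-\pi,\pi]$ be the plaquette angles. A cube carries monopole
current if its six oriented angles add up to a nonzero multiple of $2\pi$
\cite{DT}. Since $s_p\ge2\bar\theta_p^2/\pi^2$, the action on such a cube is at
least $4/3$. Dual sites are elementary hypercubes, and we call one rough if its
action is at least $4/3$.

Take $V/16$ disjoint hypercubes as the blocks. If all of them are rough, then
$S\ge V/12$. Here $u\ge0$, so by (\ref{weight}) and (\ref{low}) this event has
probability at most $p^V$, with $p=\cD^4e^{-b/12+o(1)}$. There are 16 such tilings,
and one of them contains at least $j/16$ of any $j$ given hypercubes. By
(\ref{chess}), these $j$ hypercubes are all rough with probability at most $p^j$.
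At most $(8e)^j$ connected sets of $j$ dual sites contain a given site. Hence that
site lies in a monopole cluster of at least $j$ sites with probability at most
$(8ep)^j$.

For $m\le1$ we have $\kappa\ge1/3920$, and so
$\cD\le N_f+24\beta+13\le16000\,b+13$. When $b\ge10^3$,
\[
\ln(8e)+4\ln(16000\,b+13)-b/12<-b/100 .
\]
A dual link carries at most two units of current. A trajectory with $k$ windings
therefore visits at least $kN_\tau/2$ dual sites, and for large $L$
\begin{equation}\label{rho}
\rho_k\le\exp\Big[-\frac{kN_\tau}{200}\Big(\beta+\frac{\kappa N_f}4\Big)\Big]
\qquad\text{whenever}\quad\beta+\frac{\kappa N_f}4\ge10^3 .
\end{equation}
This proves (\ref{main}) for QED.

The exponential dependence on $N_f$ cannot be improved. Fix all links except the
twelve on one cube. The determinant is then a nonnegative polynomial $g$ in a fixed
finite-dimensional space. The set $\mathcal A$ on which the cube holds a monopole
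has positive Haar measure. By compactness, $\int_{\mathcal A}g\ge c\max g$ with a
universal $c>0$. Jensen's inequality then gives
$\int_{\mathcal A}g^n\ge|\mathcal A|\,c^n\max g^n$. The Wilson factor varies by at
most $e^{144\beta}$. For $b\ge10^3$ the monopole density $\rho$ therefore obeys
\[
e^{-Cb}\le\rho\le e^{-b/100},
\]
with a universal $C$. Up to the constants in the exponent, each flavor does suppress
a monopole by a fixed factor, as was assumed in \cite{LS}. The resulting bound on
$\beta_c$ is linear because $\beta$ enters the same exponent, and not through a
power.

5. We turn to $SU(N_c)$, where the imaginary chemical potential gives fundamental
quarks an exact order parameter. The adjoint theory is treated alongside. Constants
may now depend on $N_c$, $N_\tau$ and $m$, and $\|\cdot\|$ is the operator norm.

We first find the maxima of $\phi$. In the adjoint theory they are the matrices
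with $R(P)=1$, that is, the center elements. In the fundamental theory one must
maximize $\prod_j(c+\cos\alpha_j)$, where $c=\cosh N_\tau\mathcal E_k>1$ for almost
all $k$, and the eigenphases of $e^{i\theta}P$ obey $\sum_j\alpha_j=\pi$ modulo
$2\pi$. For two phases $\sigma\pm\tau$, the product of their factors is
\[
c^2-\sin^2\sigma+2c\cos\sigma\cos\tau+\cos^2\tau .
\]
This is strictly convex in $\cos\tau$, so at a maximum all phases coincide modulo
$2\pi$. The best common value is $\pm\pi/N_c$, which means $P=1$ or
$P=e^{-2\pi i/N_c}$.

In both theories, then, $u$ is continuous, nonnegative, and zero only on a set of
center elements, which we call vacua. Put $\delta=\frac14\sin(\pi/N_c)$. Distinct
vacua are at least $8\delta$ apart. There is a $v>0$ such that $u(P)\ge v$ whenever
$P$ is farther than $\delta/2$ from all vacua.

The gain $nv$ does not grow with $\beta$, so (\ref{low}) is too crude at weak
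coupling. We need the following supplement. For every $\gamma>0$, if $n\ge1$ and
$\beta+n$ exceeds a constant depending on $\gamma$, then for large $L$
\begin{equation}\label{low2}
Z\ge Z_0\,e^{-n\gamma V}.
\end{equation}
For bounded $\beta$ and large $n$ this follows from (\ref{low}) and $Z_0\le1$. It
remains to prove it for $\beta$ above a threshold independent of $n$. We will
exhibit an event whose pure-gauge probability is at least $e^{-\gamma V/2}$, and on
which $\Delta\ge e^{-\gamma V/2}$.

In the pure gauge theory, $\langle\chi(P)\rangle_0\ge0$ for each irreducible
character, since this is a ratio of partition functions with and without a static
charge \cite{BS}. Let $B$ be the ball of radius $\epsilon/2$ about $1$. The class
function $1_B*1_B/|B|$ lies between $0$ and $1$ and is supported in
$\|P-1\|\le\epsilon$. Its character coefficients are nonnegative, and the trivial
one is $|B|$. Hence, at every $\beta$,
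\[
\Prob_0(\|P_\bx-1\|\le\epsilon)\ge|B| .
\]
Also $\langle e^{\beta S}\rangle_0=1/Z_0$. Jensen's inequality and (\ref{low}) give
$\langle s_p\rangle_0\le4\ln\cD/\beta$, which tends to zero uniformly in $L$.

Take blocks that are closed spatial cubes of side $h$, a power of two, extended
over all times. Call a block smooth if all its plaquettes are within
$\epsilon'=\epsilon/(3hN_\tau)$ of $1$, and all its Polyakov loops are within
$2\epsilon$ of $1$. Up to conjugation, neighboring Polyakov loops differ in norm by
at most the sum of $\|U_p-1\|$ over the $N_\tau$ plaquettes between them. So the
second condition follows from the first if a single loop is within $\epsilon$ of
$1$. By Markov's inequality, a block is smooth with probability at least $|B|/2$
once $\beta$ is large. By (\ref{chess}), all blocks are smooth with probability at
least $(|B|/2)^{(L/h)^3}$.

On this event the Dirac operator has a gap. Split it into temporal and spatial
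parts, $D=D_t+D_s$. The eigenvalues of $iD_t$ are
$\sin\{[(2j+1)\pi+\alpha]/N_\tau\}$ with $|\alpha|\le\pi/2+O(\epsilon)$. The
anticommutator is built from the temporal plaquettes and obeys
$\|\{D_t,D_s\}\|\le6\epsilon'$. For small $\epsilon$ it follows that
\[
-D^2\ge-D_t^2-\{D_t,D_s\}\ge\lambda^2,\qquad\lambda=1/(2N_\tau).
\]
Thus $\ln\det(m+D)=\tr g(iD)$ for both $U$ and $1$, where
$g(y)=\frac12\ln[m^2+\max(y^2,\lambda^2)]$.

Divide the spatial sites into disjoint cubes of $h^3$ sites, one inside each block,
and delete the links joining different cubes. This changes $D$ by rank at most
$6dV/h$. By interlacing, $\tr g$ changes by at most this rank times the variation
of $g$ on $[-4,4]$. In each cube, use axial gauge at time zero and then temporal
gauge. All remaining links come within $2\epsilon$ of $1$. The cut operators for
$U$ and for $1$ then differ in norm by at most $16\epsilon$. Since
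$|g'|\le1/\lambda$, Weyl's eigenvalue inequality gives
\[
\ln\Delta\ge-C\,(\epsilon+1/h)\,V .
\]
Choosing first $\epsilon$ small, then $h$ large, and finally $\beta$ large proves
(\ref{low2}).

We now run a Peierls argument, in the form introduced in \cite{FL}. Take blocks of
$\ell^3$ spatial sites, extended over all times, with $\ell\ge2$ a power of two.
Call a block good if all its Polyakov loops are within $\delta$ of one and the same
vacuum. A bad block is of one of two kinds. In the first kind, all its loops are
farther than $\delta/2$ from every vacuum. In the second, one loop is within
$\delta/2$ of a vacuum and another is farther than $\delta$ from that vacuum. Then
$\|U_p-1\|$ sums to at least $\delta/2$ over a strip of at most $3\ell N_\tau$
plaquettes. Since $\|U_p-1\|^2\le2N_cs_p$, the action in the block is at least
$s_*=\delta^2/(24N_c\ell N_\tau)$.

If all $J=(L/\ell)^3$ blocks of a tiling are bad, at least half are of the same
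kind. So either $\sum_\bx u(P_\bx)\ge vL^3/2$ or $S\ge s_*J/2$. From
(\ref{weight}), with $b\ge\beta$,
\[
\Prob(\text{all bad})\le e^{o(V)}\Big[\frac{Z_0}{Z}\,e^{-nvL^3/2}
+\frac1Z\,e^{-bs_*J/2}\Big].
\]
Use (\ref{low2}) with $\gamma=v/(4N_\tau)$ in the first term, and (\ref{low}) in
the second. For $\beta+n$ large this gives $\Prob(\text{all bad})\le q^J$, with
\begin{equation}\label{q}
q=e^{o(1)}\max\Big\{e^{-v\ell^3/4},\;\cD^{\,4N_\tau\ell^3}e^{-bs_*/2}\Big\}.
\end{equation}
The first entry is made small by fixing $\ell$ large. In the fundamental theory
$\beta+n$ is comparable to $b$, so $\ln\cD=O(\ln b)$. The second entry is then
small for all $b$ above a constant $b_*$. In the adjoint theory it is small for
large $\beta$ at each fixed $n$.

Place overlapping blocks on a grid of spacing $\ell/2$. They form eight tilings, so
by (\ref{chess}) any $j$ of them are all bad with probability at most $q^{j/8}$.
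Adjacent good blocks overlap and must select the same vacuum. Group the bad blocks
into clusters, counting diagonal neighbors as connected. The blocks at $\bx$ and
$\by$ are joined by a path of good blocks unless some cluster contains or surrounds
one of them, or has at least $L/2\ell$ members. The probability of these exceptions
is at most
\[
2\sum_{j\ge1}(2j+1)^3\,(26e\,q^{1/8})^j+L^3\,(26e\,q^{1/8})^{L/2\ell},
\]
which is below $\delta^2$ for small $q$ and large $L$. When $P_\bx$ and $P_\by$ are
within $\delta$ of the same vacuum, $\Real\Phi_\bx\bar\Phi_\by\ge4\delta^2$.
Otherwise it is at least $-1$. Therefore
\[
\Real\langle\Phi_\bx\bar\Phi_\by\rangle\ge2\delta^2
\qquad\text{for all }\bx,\by .
\]

This proves (\ref{main}) for the fundamental theory, and the finiteness of
$\beta_c$ in (\ref{adj}). In particular, the Roberge-Weiss symmetry is
spontaneously broken at weak coupling for every $N_f=4,8,12,\dots$ and every quark
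mass. For sufficiently many flavors it is broken at all couplings, including
$\beta=0$.

6. Adjoint quarks are a special case, as was anticipated in \cite{FKU}. In weak
fields $S_R$ is proportional to the Dynkin index, so that all representations act
through a single combination, in the spirit of the $N_fN_M$ scaling. The adjoint
determinant, however, does not see a center element on a link, and it cannot order
these variables. We use the center-averaging idea of Mack, Petkova and Fr\"ohlich
\cite{MP}, in a random-cluster form \cite{ES}.

Multiply the temporal links of one time slice by $z_\bx\in Z_{N_c}$ and average over
the $z_\bx$. This leaves the Haar measure and $\Delta$ unchanged. At fixed $U$, the
$z_\bx$ form a three-dimensional spin model with bond weights
$e^{I(z_\bx\bar z_\by)}$, where $|I|\le\beta$. Write each weight as
$e^{-\beta}+(e^{I}-e^{-\beta})$, and call the bond open when the second term is
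chosen. Given the spins, bonds are open independently, each with probability at
most $1-e^{-2\beta}$. Given the open bonds, each cluster can be rotated separately
by a center element. So $\Phi_\bx\bar\Phi_\by$ averages to zero unless an open path
joins $\bx$ to $\by$. Counting self-avoiding paths,
\[
|\langle\Phi_\bx\bar\Phi_\by\rangle|\le\frac65\sum_{j\ge|\bx-\by|}
\big[5(1-e^{-2\beta})\big]^j .
\]
For $\beta<\frac12\ln\frac54$ this decays exponentially, whatever $N_f$ and $m$ are.
This completes the proof of (\ref{adj}).

Together, (\ref{main}) and (\ref{adj}) decide the large-$N_f$ behavior of the bare
critical coupling. It is exactly zero for fundamental quarks and bounded away from
zero for adjoint ones. Neither follows the form (\ref{LS}), and no function of
$N_fN_M$ alone can describe both.

7. These results have definite limits. The constants are very conservative: the QED
bound reaches zero only at $N_f\sim10^7$, and we have not evaluated $b_*$ for
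$SU(N_c)$. Below its endpoint, (\ref{main}) is an upper bound, and we do not claim
that the critical line itself is straight. Our statements concern the bare coupling
at fixed $N_\tau$. Equation~(\ref{LS}) was fitted to chiral-transition couplings
evolved to the scale $T_c$, for $N_f\le12$, and nothing here contradicts or
replaces that fit. We have also not treated chiral symmetry, or monopoles defined
by Abelian projection.

Two tests suggest themselves. One is to follow the Roberge-Weiss line down to
$\beta=0$, and to compare its endpoint with the chiral threshold $N_f\approx52$ of
\cite{FKU}. The other concerns adjoint quarks, which at large $N_f$ freeze
everything except the center variables. We conjecture that their $\beta_c$ tends to
the critical coupling of the $Z_{N_c}$ gauge theory at the same $N_\tau$.

\end{document}
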